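\documentclass[preprint,12pt]{elsarticle}
\usepackage[english]{babel}
\usepackage{amssymb, mathrsfs, amsmath, amsthm}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\journal{arXiv}

\begin{document}

\begin{frontmatter}

\title{A direct proof of the Galkin--Remizov estimate\\
for the rate of convergence of Chernoff approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Galkin and Remizov bounds the error of Chernoff approximations to a
$C_0$-semigroup when the approximating family is close to a Taylor polynomial of
the semigroup. We prove it without auxiliary lemmas, by joining the approximation
to the exact value with one explicit path and estimating the length of that path.
The argument needs only the formula for the derivative of an orbit, and it removes
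a factor from one of the constants. The original wording of the theorem requires
two small corrections, and we show that both are necessary.
\end{abstract}

\begin{keyword}
Chernoff product formula \sep $C_0$-semigroup \sep rate of convergence
\sep error estimate

\textit{MSC 2020:} 47D06; 41A25; 65J08
\end{keyword}


\end{frontmatter}

\tableofcontents

\section{Introduction}

Chernoff's theorem \cite{Chernoff} represents a $C_0$-semigroup $e^{tL}$ as the
strong limit of the products $S(t/n)^n$, where $S$ is a suitable operator-valued
function. It gives no rate of convergence. Galkin and Remizov \cite{GR} showed that
the convergence can be arbitrarily slow, and their main theorem gives conditions
under which it is fast. The present note contains a short proof of that theorem.
All references to \cite{GR} are to its second arXiv version.

{\bf Why a short proof is useful.} The theorem is in current use. It supplies the
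error bounds for the parabolic approximations in \cite{RV}, and it is the point of
comparison for the extrapolation method in \cite{Koud}. In the proof below, each of
the two terms of the error bound comes from one line of computation, so one can see
which hypothesis is responsible for which constant.

{\bf Preliminaries.} Let $\mathcal{F}$ be a real or complex Banach space, and let
$\mathscr{L}(\mathcal{F})$ be the space of bounded linear operators on it. Let
$(e^{tL})_{t\ge0}$ be a $C_0$-semigroup on $\mathcal{F}$ with generator $(L,D(L))$.
The proof uses one fact of semigroup theory \cite[Lemma~II.1.3]{EN}: if $g\in D(L)$,
then $e^{sL}g\in D(L)$ and
\begin{equation}\label{orbit}
\frac{d}{ds}\,e^{sL}g=e^{sL}Lg=Le^{sL}g\qquad(s\ge0).
\end{equation}
In particular, $e^{sL}$ commutes with $L^j$ on $D(L^j)$.

Fix integers $m\ge0$, $p\ge1$ and real numbers $T>0$, $w\ge0$, $M_1\ge1$, $M_2\ge1$.
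Write
$$
P(r)=\sum_{j=0}^{m}\frac{r^jL^j}{j!}.
$$
The hypotheses of \cite[Theorem~3.1]{GR} are the following.
\begin{enumerate}
\item[(H1)] $\|e^{sL}\|\le M_1e^{ws}$ for $0\le s\le T$.
\item[(H2)] A mapping $S\colon(0,T]\to\mathscr{L}(\mathcal{F})$ satisfies
$\|S(h)^k\|\le M_2e^{kwh}$ for $0<h\le T$ and $k=1,2,\dots$ (For $k=0$ this
inequality is automatic.)
\item[(H3)] A subspace $\mathcal{D}\subset D(L^{m+p})$, invariant under the
semigroup, and functions $K_0,\dots,K_{m+p}\colon(0,T]\to[0,+\infty)$ satisfy
$$
\|S(h)f-P(h)f\|\le h^{m+1}\sum_{j=0}^{m+p}K_j(h)\|L^jf\|
\qquad(0<h\le T,\ f\in\mathcal{D}).
$$
\end{enumerate}
From these hypotheses two conclusions are drawn in \cite{GR}.
\begin{enumerate}
\item[(A)] For $t>0$, integer $n\ge t/T$, $h=t/n$ and $f\in\mathcal{D}$,
\begin{multline*}
\|S(h)^nf-e^{tL}f\|\le\\
\frac{M_1M_2t^{m+1}e^{wt}}{n^m}
\bigg(e^{-wh}\sum_{j=0}^{m+p}K_j(h)\|L^jf\|+\frac{M_1\|L^{m+1}f\|}{(m+1)!}\bigg).
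\end{multline*}
\item[(B)] If $\mathcal{D}$ is dense and $K_j(h)=o(h^{-m})$ as $h\to+0$ for every
$j$, then for all $g\in\mathcal{F}$ and $\mathcal{T}>0$
$$
\lim_{n\to\infty}\ \sup_{0<t\le\mathcal{T}}\|S(t/n)^ng-e^{tL}g\|=0.
$$
\end{enumerate}
Read literally, both conclusions are slightly too wide. In (A) the bound (H1) is
needed beyond the time $T$, and (B) is false when $m=0$ and $L\ne0$; see
section~\ref{secex}. Neither point affects the way the theorem is applied in
\cite{GR}, where $M_1=1$ and $m\ge1$. To keep the hypotheses exactly as they are, we
state our estimate in terms of the non-decreasing function
$$
N(t)=\sup_{0\le s\le t}e^{-ws}\|e^{sL}\|.
$$
Cutting $[0,s]$ into pieces of length at most $T$ shows that
$N(t)\le M_1^{\lceil t/T\rceil}$. If (H1) holds for all $s\ge0$, then $N(t)\le M_1$.

{\bf The one-dimensional picture.} Suppose that $L$ is a number. Then
$LP(r)-P'(r)=r^mL^{m+1}/m!$, so $P$ solves the equation $y'=Ly$ up to a single
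monomial. Consequently the derivative of $s\mapsto P(\tau-s)e^{sL}$ consists of a
single term. By \eqref{orbit}, the same holds for an unbounded generator.

{\bf The idea of the proof.} Fill the gaps between the powers of $S(h)$ by setting
$V(kh+r)=S(h)^kP(r)$ for $0\le r<h$, and consider the path
$$
s\longmapsto V(t-s)e^{sL}f,\qquad 0\le s\le t=nh.
$$
It starts at $S(h)^nf$ and ends at $e^{tL}f$. It consists of $n$ jumps, which are
controlled by (H3), and $n$ smooth arcs, on which the derivative is the single term
just described. The error is at most the total length of the jumps and the arcs.

{\bf What is new and what is borrowed.} The only proof of the theorem known to us is
the one in \cite{GR}. It has four stages: an identity for $Z^n-Y^n$ in a ring
(Lemma~3.1 there); a passage from a one-step estimate to an $n$-step estimate
(Lemma~3.2); Taylor's formula for semigroups, deduced from the general vector-valued
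Taylor theorem (Lemma~3.3); and a verification of the one-step estimate, followed by
a conversion of constants. Here these stages are replaced by one differentiation and
two inequalities, and no form of Taylor's theorem is quoted. Since there is no
intermediate estimate to transport along the orbit, the norm of the semigroup enters
each term only once. This is why $M_1^2$ in the last term of (A) becomes $M_1$.

The gain is one of economy, and we claim no new principle. That stability and
consistency imply convergence is due to Lax and Richtmyer \cite{LR}, and the density
argument for (B) is the usual one from that theory. Versions with rates were
developed in \cite{BW,DN}; see also the lectures \cite{ISEM}. The points $x_k$ on
our path are the points of the telescoping sum in \cite{GR}, a device known in
numerical analysis as Lady Windermere's fan \cite{HNW}. Differentiating a product of
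the form $V(t-s)e^{sL}f$ is the standard way to prove that a generator determines its
semigroup \cite[Theorem~II.1.4]{EN}. On a single arc, it is also the classical
calculation behind the integral remainder in Taylor's formula.

{\bf Contents of the paper.} Section~\ref{secex} explains the two corrections.
Section~\ref{secmain} contains the theorem and its proof, and can be read without
section~\ref{secex}. Section~\ref{secappl} illustrates the estimate on the heat
equation.

\section{Examples showing the limits of the statement}\label{secex}

We first show that (A) can fail for large $t$ if the semigroup bound is known only
on $[0,T]$.

\begin{example}\label{exlarge}
Let $\mathcal{F}=\mathcal{D}=\mathbb{R}$, $L=1$, $S(h)=1$, $T=1$, $w=0$, $M_1=e$,
$M_2=1$, $p=1$, and let $m\ge0$ be arbitrary. Put $K_0(h)=h^{-m-1}(P(h)-1)$ and
$K_j=0$ for $j\ge1$. Then (H1)--(H3) hold. For $f=1$ and $t=n$, statement (A) reads
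$$
e^n-1\le en\Big(K_0(1)+\frac{e}{(m+1)!}\Big),
$$
which is false for large $n$.
\end{example}

The reason is that the proof of \cite[Lemma~3.2]{GR} applies (H1) at times up to
$t-h$, and these may exceed $T$. Next we settle (B) in the case $m=0$.

\begin{proposition}\label{propzero}
Let $m=0$. Assume (H1)--(H3) and the hypotheses of (B). Then the conclusion of (B)
holds if and only if $L=0$.
\end{proposition}

\begin{proof}
For $f\in\mathcal{D}$, $0<t\le\mathcal{T}$ and $h=t/n\le T$ we have
$$
\|S(h)^nf-f\|\le\sum_{k=0}^{n-1}\|S(h)^k\|\,\|S(h)f-f\|
\le M_2\mathcal{T}e^{w\mathcal{T}}\sum_{j=0}^{p}K_j(h)\|L^jf\|.
$$
The right-hand side tends to zero uniformly in $t$ as $n\to\infty$. Since
$\mathcal{D}$ is dense and $\|S(h)^n\|\le M_2e^{w\mathcal{T}}$, it follows that
$S(t/n)^ng\to g$ uniformly on $(0,\mathcal{T}]$ for every $g\in\mathcal{F}$. So the
conclusion of (B) holds exactly when $e^{tL}=I$ for all $t$, that is, when $L=0$.
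\end{proof}

Example~\ref{exlarge} with $m=0$ satisfies all the assumptions of this proposition
and has $L\ne0$.

\section{The estimate and its proof (main result)}\label{secmain}

\begin{theorem}\label{main}
Assume (H1), (H2) and (H3). Then:
\begin{enumerate}
\item For $t>0$, integer $n\ge t/T$, $h=t/n$ and $f\in\mathcal{D}$,
\begin{multline}\label{est}
\|S(h)^nf-e^{tL}f\|\le\\
\frac{M_2t^{m+1}e^{wt}}{n^m}
\bigg(N(t-h)e^{-wh}\sum_{j=0}^{m+p}K_j(h)\|L^jf\|
+\frac{N(t)\|L^{m+1}f\|}{(m+1)!}\bigg).
\end{multline}
\item If $m\ge1$, then (B) holds.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Put $s_k=kh$ and $x_k=S(h)^{n-k}e^{s_kL}f$, so that $x_0=S(h)^nf$ and
$x_n=e^{tL}f$. For $k=1,\dots,n$ consider the arc
$$
\gamma_k(s)=S(h)^{n-k}\sum_{j=0}^{m}\frac{(s_k-s)^j}{j!}\,e^{sL}L^jf,
\qquad s_{k-1}\le s\le s_k,
$$
which ends at $\gamma_k(s_k)=x_k$. When we differentiate using \eqref{orbit}, all
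terms but one cancel:
$$
\gamma_k'(s)=\frac{(s_k-s)^m}{m!}\,S(h)^{n-k}e^{sL}L^{m+1}f.
$$
Here $\|S(h)^{n-k}\|\le M_2e^{w(t-s_k)}$ and $\|e^{sL}\|\le N(t)e^{ws_k}$, so
\begin{equation}\label{arc}
\|x_k-\gamma_k(s_{k-1})\|\le\int_{s_{k-1}}^{s_k}\|\gamma_k'(s)\|\,ds
\le M_2N(t)e^{wt}\,\frac{h^{m+1}\|L^{m+1}f\|}{(m+1)!}.
\end{equation}
The jump from $x_{k-1}$ to the beginning of the arc equals
$S(h)^{n-k}(P(h)-S(h))e^{s_{k-1}L}f$. Apply (H3) to the vector
$e^{s_{k-1}L}f\in\mathcal{D}$, and use
$\|L^je^{s_{k-1}L}f\|\le N(t-h)e^{ws_{k-1}}\|L^jf\|$. This gives
\begin{equation}\label{jump}
\|\gamma_k(s_{k-1})-x_{k-1}\|
\le M_2N(t-h)e^{w(t-h)}h^{m+1}\sum_{j=0}^{m+p}K_j(h)\|L^jf\|.
\end{equation}
We get from $x_0$ to $x_n$ by $n$ jumps and $n$ arcs. Adding \eqref{arc} and
\eqref{jump} and multiplying by $n$, we obtain \eqref{est}, because
$nh^{m+1}=t^{m+1}/n^m$.

2. For $n\ge\mathcal{T}/T$ put
$E_n(g)=\sup_{0<t\le\mathcal{T}}\|S(t/n)^ng-e^{tL}g\|$. These are seminorms, and
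$E_n(g)\le C\|g\|$ with $C=(M_2+N(\mathcal{T}))e^{w\mathcal{T}}$. For
$f\in\mathcal{D}$ estimate \eqref{est} gives $E_n(f)\to0$: indeed,
$t^{m+1}/n^m\le\mathcal{T}h^m$ and $h\le\mathcal{T}/n$, while $h^m$ and $h^mK_j(h)$
tend to zero with $h$. Hence $\limsup_nE_n(g)\le C\|g-f\|$ for every
$f\in\mathcal{D}$, and by density this upper limit is zero.
\end{proof}

\begin{remark}[Comparison with the original statement]
The semigroup law gives $N(t)\le N(t-h)N(h)\le M_1N(t-h)$. Therefore \eqref{est}
implies (A) whenever $N(t-h)\le M_1$, which is the range in which the argument of
\cite{GR} applies. This includes each of the following cases: (H1) holds for all
$s\ge0$; $t\le T$; $M_1=1$. In these three cases $N(t)\le M_1$ as well, so (A) holds
with the inner factor $M_1$ deleted. By example~\ref{exlarge}, some restriction of
this kind is necessary for (A), whereas \eqref{est} needs none. Item~2 and
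proposition~\ref{propzero} together prove (B) in every case in which it is true.
\end{remark}

The next example shows that the coefficient $1/(m+1)!$ in \eqref{est} cannot be
lowered.

\begin{example}
Let $\mathcal{F}=\mathcal{D}=\mathbb{R}$, $L=1$, $m\ge1$ and $S(h)=P(h)$. The
hypotheses hold with $w=M_1=M_2=1$ and $K_j=0$, and $N\equiv1$. Since
$e^{-h}P(h)=1-h^{m+1}/(m+1)!+O(h^{m+2})$, for fixed $t>0$ we have
$$
e^t-P(t/n)^n\sim\frac{t^{m+1}e^t}{(m+1)!\,n^m}\qquad(n\to\infty).
$$
This is the right-hand side of \eqref{est} for $f=1$.
\end{example}

\section{An application: the heat equation}\label{secappl}

Let $UC_b(\mathbb{R})$ be the space of bounded uniformly continuous functions with
the supremum norm. Let $UC_b^k(\mathbb{R})$ consist of the functions whose
derivatives up to order $k$ lie in $UC_b(\mathbb{R})$. The heat semigroup on
$UC_b(\mathbb{R})$ is contractive, and its generator is $Lf=f''$ with
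$D(L)=UC_b^2(\mathbb{R})$. We apply theorem~\ref{main} to the classical three-point
scheme with mesh ratio $1/6$; compare \cite{VVGKR}.

\begin{example}
Put
$$
(S(h)f)(x)=\tfrac23f(x)+\tfrac16f\big(x+\sqrt{6h}\big)+\tfrac16f\big(x-\sqrt{6h}\big).
$$
Then for all $t>0$, $n\ge1$ and $f\in UC_b^6(\mathbb{R})$
$$
\|S(t/n)^nf-e^{tL}f\|\le\frac{4t^3}{15n^2}\,\|f^{(6)}\|.
$$
Moreover, $S(t/n)^ng\to e^{tL}g$ for every $g\in UC_b(\mathbb{R})$, uniformly for $t$
in bounded intervals.
\end{example}

\begin{proof}
Each $S(h)$ is a contraction, so (H1) and (H2) hold with $M_1=M_2=1$, $w=0$ and any
$T$. Expand $f$ about $x$ with the Lagrange remainder of order six. The odd terms
cancel, and
$$
\Big\|S(h)f-f-hf''-\frac{h^2}{2}f^{(4)}\Big\|
\le\frac13\cdot\frac{(6h)^3}{720}\,\|f^{(6)}\|=\frac{h^3}{10}\,\|L^3f\|.
$$
Thus (H3) holds on the dense invariant subspace
$\mathcal{D}=D(L^3)=UC_b^6(\mathbb{R})$ with $m=2$, $p=1$, $K_3=1/10$ and
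$K_0=K_1=K_2=0$. Both claims now follow from theorem~\ref{main}, since $N\equiv1$ and
$1/10+1/3!=4/15$.
\end{proof}

\end{document}
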